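\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BC{\mathbb C}
\def\BH{\mathbb H}
\def\PD{\Delta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Systoles of alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K32. Secondary 57K10, 53C22.}
\keywords{systole, alternating links, biperiodic links, square weave, hyperbolic geometry, Wirtinger presentation, maximum principle.}

\begin{abstract}
The systole of a hyperbolic link is the length of a shortest closed geodesic in its complement. Adams and Reid proved that the systoles of links in the 3-sphere are bounded, and for alternating knots the known bound is $4.5$. We show that every hyperbolic alternating link in the 3-sphere has systole less than $2\arccosh(1+\sqrt2)=3.0571\ldots$. For alternating links in the thickened torus we solve the extremal problem: the largest systole is exactly this number, and only quotients of the square weave attain it. The proof applies a maximum principle to the Wirtinger relations of an alternating diagram. In the case of equality the Wirtinger generators form a rigid periodic pattern in the plane, from which the link can be recovered.
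\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec.intro}

\subsection{Motivation: short geodesics in link complements}
\label{sub.motivation}

A link $L$ is \emph{hyperbolic} if its complement has a complete hyperbolic metric of finite volume. The length $\sys(L)$ of a shortest closed geodesic in this metric is the \emph{systole} of $L$. By Mostow--Prasad rigidity it is a topological invariant.

Cusped hyperbolic 3-manifolds can have arbitrarily large systole. In contrast, Adams and Reid~\cite{AR} showed that $\sys(L)<7.36$ for every hyperbolic link in $S^3$. Lakeland and Leininger~\cite{LL} extended this result to links in arbitrary closed 3-manifolds, with a bound that depends on the ambient manifold. Gendulphe~\cite{Ge} and Sabourau~\cite{Sa} obtained optimal inequalities between the systole and the volume of a cusped manifold.

The theorem of Adams and Reid raises an extremal problem: how large can the systole be in a given class of links, and which links are extremal? For alternating knots, Adams, Colestock, Fowler, Gillam and Katerman~\cite{ACFGK} used the checkerboard surfaces to show that the meridian has length less than $3$ on the maximal cusp. This leads to the bound $4.5$ for the systole. See~\cite{Ad} for a survey, and~\cite{BK} for an extension of the method to other spanning surfaces.

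\subsection{Systoles of alternating links}
\label{sub.results}

Throughout the paper we set
\[
s_0=2\arccosh(1+\sqrt2)=3.0571\ldots .
\]

\begin{theorem}
\label{thm.sphere}
If $L$ is a hyperbolic alternating link in $S^3$, then $\sys(L)<s_0$.
\end{theorem}

The constant $s_0$ is the exact answer to the extremal problem for \emph{biperiodic} alternating links. These are the links in $T^2\times\BR$ that have an alternating diagram on the torus $T^2$. Their geometry was studied by Champanerkar, Kofman and Purcell~\cite{CKP1,CKP2}.

The basic example is the \emph{square weave}. Its diagram consists of the horizontal and vertical lines of $\BC$ through the points $p\in\BZ[i]$. Put $\Lambda_0=(1+i)\BZ[i]$. At $p$ the horizontal line is the understrand if $p\in\Lambda_0$, and the overstrand otherwise. For each subgroup $\Lambda\subset\Lambda_0$ of finite index, the quotient by $\Lambda$ is an alternating link $W_\Lambda$ in $(\BC/\Lambda)\times\BR$. These links are hyperbolic~\cite{CKP1,CKP2}.

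\begin{theorem}
\label{thm.torus}
\textup{(a)} If $L$ is a hyperbolic alternating link in $T^2\times\BR$, then $\sys(L)\le s_0$.

\noindent
\textup{(b)} There is a finite set $E\subset\Lambda_0\setminus 2\BZ[i]$ such that equality holds if and only if a homeomorphism of thickened tori carries $L$ to a link $W_\Lambda$ with $\Lambda\cap E=\emptyset$. In particular, $\sys(W_\Lambda)=s_0$ whenever $\Lambda\subset2\BZ[i]$.
\end{theorem}

We do not determine the supremum of the systoles of alternating links in $S^3$. It may be smaller than $s_0$.

\subsection{Alternating diagrams and a maximum principle}
\label{sub.method}

The short geodesics in these theorems can be seen in the diagram: each is the product of two meridians at a single crossing.

\begin{definition}
\label{def.rho}
Consider a crossing in an oriented diagram of a hyperbolic link. Let $x$ and $y$ be the Wirtinger generators of the overarc and of the incoming underarc. Their holonomies are parabolic, and we lift them to matrices of trace $2$. The \emph{parameter} of the crossing is
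\[
\rho=2-\tr(xy).
\]
The crossing is \emph{short} if $0<|\rho|<4$.
\end{definition}

Up to sign, a non-zero parameter is the reciprocal of the crossing label of Thistlethwaite and Tsvietkova~\cite{TT}.

\begin{theorem}
\label{thm.crossing}
Let $\PD$ be an alternating diagram of a hyperbolic link in $S^3$ or in $T^2\times\BR$.

\noindent
\textup{(a)} In the first case, $\PD$ has a short crossing.

\noindent
\textup{(b)} In the second case, suppose that $\PD$ has no short crossing. Then some parameter is non-zero, and every non-zero parameter is a non-real number of modulus $4$.
\end{theorem}

The diagram need not be reduced. The upper bounds in Theorems~\ref{thm.sphere} and~\ref{thm.torus} follow from Theorem~\ref{thm.crossing} by a trace computation. Part (a) is a form of the estimate on meridians anticipated in~\cite{Ad}. On the torus the modulus of $\rho$ is not enough, because a crossing with $\rho=\pm4$ only yields a geodesic longer than $s_0$. Part (b) excludes these two values, and its proof also identifies the extremal links.

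We use several ideas from earlier work. Bounding a systole by a product of two parabolic elements goes back to Schmutz~\cite{Sc} and to~\cite{AR}, and the use of a congruence on traces to prove sharpness is also as in~\cite{Sc}. We describe parabolic elements by vectors in $\BC^2$, as Inoue and Kabaya do in~\cite{IK}. Finally, our maximum principle is modelled on the argument of Boyer--Gordon--Watson~\cite{BGW} and Greene~\cite{Gr}, who consider a largest generator in order to show that double branched covers of alternating links have non-orderable groups.

\section{Parabolic colorings of alternating diagrams}
\label{sec.colorings}

\subsection{The Wirtinger presentation}
\label{sub.wirtinger}

Fix an oriented alternating diagram $\PD$ of a hyperbolic link $L$. We speak of the \emph{spherical} or the \emph{toroidal} case according as $L$ lies in $S^3$ or in $T^2\times\BR$. Write the complement of $L$ as $\BH^3/\Gamma$, where $\Gamma\subset\mathrm{PSL}_2(\BC)$ is discrete and torsion-free, and identify its fundamental group with $\Gamma$.

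The complement has no essential sphere or annulus. Hence $\PD$ has at least one crossing and all of its regions are discs. In the spherical case put $\widetilde\PD=\PD$. In the toroidal case let $\widetilde\PD$ be the preimage of $\PD$ in the plane. In both cases $\PD$ and $\widetilde\PD$ are connected.

An \emph{arc} of a diagram runs from one undercrossing to the next. Since $\widetilde\PD$ alternates, each of its arcs $a$ passes over exactly one crossing. Let $a^-$ and $a^+$ be the incoming and outgoing underarcs at that crossing, and let $\rho_a$ be its parameter. The Wirtinger generators $x_a\in\Gamma$, based above the diagram, satisfy
\begin{equation}
\label{eq.wirtinger}
x_{a^+}=x_a^{\,\epsilon_a}\,x_{a^-}\,x_a^{-\epsilon_a},\qquad \epsilon_a=\pm1 .
\end{equation}

In the spherical case the $x_a$ generate $\Gamma$. In the toroidal case they generate the kernel $N$ of the map $\Gamma\to\pi_1(T^2)$. Let $\Lambda\subset\Gamma$ be the peripheral subgroup of the upper end of $T^2\times\BR$. It maps isomorphically onto $\pi_1(T^2)$, so it acts on $\widetilde\PD$ by deck transformations, and
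\begin{equation}
\label{eq.semidirect}
\Gamma=N\rtimes\Lambda,\qquad \tau x_a\tau^{-1}=x_{\tau a}\quad(\tau\in\Lambda).
\end{equation}

The next lemma is the combinatorial input from alternation.

\begin{lemma}
\label{lem.transitive}
The maps $a\mapsto a^-$ and $a\mapsto a^+$ are permutations of the arcs of $\widetilde\PD$, and they generate a transitive group. Consequently, a non-empty finite set of arcs that is mapped into itself by both contains every arc. The same statements hold for $\PD$.
\end{lemma}

\begin{proof}
Every arc begins at one crossing, passes over one crossing and ends at one crossing. Each of these three assignments is a bijection from arcs to crossings, so both maps are permutations. The three arcs at a crossing lie in one orbit, and the diagram is connected, so there is only one orbit. A finite set that is mapped into itself by a permutation is invariant under it. This gives the last claim.
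\end{proof}

\subsection{Parabolic elements and vectors}
\label{sub.vectors}

For $v,w\in\BC^2$ write $[v,w]=v_1w_2-v_2w_1$, and define linear maps
\[
Q_v(w)=[v,w]\,v,\qquad P_v=I+Q_v .
\]
The lift of trace $2$ of a parabolic element equals $P_v$ for a non-zero vector $v$, which is unique up to sign. The fixed point of $P_v$ is $v_1/v_2$. We have $P_v^{-1}=I-Q_v$ and $gP_vg^{-1}=P_{gv}$ for $g\in\mathrm{SL}_2(\BC)$. For any vectors $u_1,\dots,u_k$,
\begin{equation}
\label{eq.cyclic}
\tr(Q_{u_1}Q_{u_2}\cdots Q_{u_k})=[u_1,u_2][u_2,u_3]\cdots[u_k,u_1].
\end{equation}
In particular,
\begin{equation}
\label{eq.trace}
\tr(P_vP_w^{\pm1})=2\mp[v,w]^2 .
\end{equation}

Color each arc $a$ by a vector $v_a$ with $x_a=P_{v_a}$, and put $\lambda_a=[v_a,v_{a^-}]$. Then $\rho_a=\lambda_a^2$ by~\eqref{eq.trace}, and the relation~\eqref{eq.wirtinger} becomes
\begin{equation}
\label{eq.linear}
\pm v_{a^+}-v_{a^-}=\epsilon_a\lambda_a v_a .
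\end{equation}

\begin{lemma}
\label{lem.zero}
If $\rho_a=0$, then $x_{a^-}=x_a=x_{a^+}$. Moreover, $\rho_a\ne0$ for some arc $a$.
\end{lemma}

\begin{proof}
If $\rho_a=0$, then $x_a$ and $x_{a^-}$ have the same fixed point. They therefore belong to the same cusp, and are oriented meridians of the same component of $L$. Thus $x_{a^-}=gx_ag^{-1}$ for some $g\in\Gamma$. The element $g$ fixes the common fixed point, whose stabilizer in $\Gamma$ is abelian. Hence $x_{a^-}=x_a$, and then $x_{a^+}=x_a$ by~\eqref{eq.wirtinger}.

If every parameter vanished, all the $x_a$ would be equal by Lemma~\ref{lem.transitive}. They would generate a normal parabolic subgroup of $\Gamma$, whose fixed point would be fixed by all of $\Gamma$. This is impossible for a group of finite covolume.
\end{proof}

A loxodromic element of complex length $\ell+i\theta$ has trace $t=\pm2\cosh((\ell+i\theta)/2)$. This number lies on the ellipse with foci $\pm2$ and major semi-axis $2\cosh(\ell/2)$, so
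\begin{equation}
\label{eq.length}
4\cosh(\ell/2)=|t-2|+|t+2| .
\end{equation}

\begin{lemma}
\label{lem.geodesic}
Suppose that $0<|\rho_a|\le4$ and $\rho_a\ne\pm4$. Then one of $x_ax_{a^-}$ and $x_ax_{a^-}^{-1}$ is loxodromic of length $\ell\le s_0$. The inequality is strict unless $\rho_a=\pm4i$.
\end{lemma}

\begin{proof}
Choose $r=\pm\rho_a$ with $\operatorname{Re}r\ge0$. By~\eqref{eq.trace}, one of the two elements has trace $2-r\ne\pm2$. Since $\Gamma$ has no elliptic elements, this element is loxodromic. By~\eqref{eq.length},
\[
4\cosh(\ell/2)=|r|+|4-r|\le|r|+\sqrt{16+|r|^2}\le4+4\sqrt2 .
\]
Equality throughout requires $\operatorname{Re}r=0$ and $|r|=4$.
\end{proof}

\subsection{The maximum principle}
\label{sub.maximum}

\begin{lemma}
\label{lem.maximum}
Suppose that $\PD$ has no short crossing. Let $\|\cdot\|$ be a seminorm on the complex vector space $\BC^2$ such that $\|v_a\|$ is positive and depends only on the image of $a$ in $\PD$. Then $\|v_a\|$ is independent of $a$, and $|\lambda_a|\in\{0,2\}$ for every arc $a$.
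\end{lemma}

\begin{proof}
The numbers $\|v_a\|$ take finitely many values. Let $m$ be the largest, and suppose that $\|v_a\|=m$. If $\lambda_a=0$, then $v_{a^-}$ and $v_{a^+}$ equal $v_a$ up to sign by Lemma~\ref{lem.zero}. Otherwise $|\lambda_a|\ge2$, and~\eqref{eq.linear} gives
\[
2m\le|\lambda_a|\,\|v_a\|\le\|v_{a^+}\|+\|v_{a^-}\|\le2m .
\]
In both cases $|\lambda_a|\in\{0,2\}$ and $\|v_{a^-}\|=\|v_{a^+}\|=m$. So the set of arcs of $\PD$ on which the maximum is attained is mapped into itself by $a\mapsto a^\pm$. By Lemma~\ref{lem.transitive} it contains every arc.
\end{proof}

\subsection{The view from the upper cusp}
\label{sub.cusp}

In the toroidal case we conjugate $\Gamma$ so that $\Lambda$ is the stabilizer of $\infty$. Then $\Lambda$ acts on $\BC$ by translations. By~\eqref{eq.semidirect}, no non-trivial element of $N$ fixes $\infty$.

For $z\in\BC$ and $d\in\BC\setminus\{0\}$, put
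\[
Y(z,d)=I+d^{-1}Q_{(z,1)} .
\]
This is $P_v$ for $v=d^{-1/2}(z,1)$, and every parabolic element that does not fix $\infty$ has this form for a unique pair $(z,d)$. As a M\"obius transformation, $Y=Y(z,d)$ is given by
\begin{equation}
\label{eq.moebius}
\frac1{Y(w)-z}=\frac1{w-z}-\frac1d .
\end{equation}
Thus $Y^{-1}=Y(z,-d)$ and
\begin{equation}
\label{eq.infinity}
Y^{\pm1}(\infty)=z\mp d .
\end{equation}
Conjugation by $w\mapsto\alpha w+\beta$ takes $Y(z,d)$ to $Y(\alpha z+\beta,\alpha d)$.

Write $x_a=Y(z_a,d_a)$. By~\eqref{eq.linear} we have $[v_a,v_{a^+}]=\pm\lambda_a$, so
\begin{equation}
\label{eq.rho}
\rho_a=\frac{(z_{a^-}-z_a)^2}{d_a\,d_{a^-}}=\frac{(z_{a^+}-z_a)^2}{d_a\,d_{a^+}} .
\end{equation}
Since $x_a^{\,\epsilon_a}$ takes $z_{a^-}$ to $z_{a^+}$, Equation~\eqref{eq.moebius} shows that, whenever $\rho_a\neq0$,
\begin{equation}
\label{eq.step}
\frac1{z_{a^-}-z_a}-\frac1{z_{a^+}-z_a}=\frac{\epsilon_a}{d_a} .
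\end{equation}

\begin{lemma}
\label{lem.flat}
Suppose that $\PD$ is toroidal and has no short crossing. After conjugating $\Gamma$ by a dilation, $|d_a|=1$ for all $a$. For every arc $a$ with $\rho_a\ne0$ we then have
\begin{enumerate}
\item $\{z_{a^-},z_{a^+}\}=\{z_a-2d_a,\;z_a+2d_a\}$;
\item $\rho_a=4d_a/d_{a^-}=4d_a/d_{a^+}$;
\item $\rho_a\ne\pm4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the seminorm $\|v\|=|v_2|$. We have $\|v_a\|=|d_a|^{-1/2}$, and $d_{\tau a}=d_a$ for $\tau\in\Lambda$ by~\eqref{eq.semidirect}. So Lemma~\ref{lem.maximum} applies. It shows that $|d_a|$ is constant, and we scale this constant to $1$. It also shows that every non-zero parameter has modulus $4$.

Let $\rho_a\ne0$. By~\eqref{eq.rho}, $|z_{a^\pm}-z_a|=2$. The two fractions on the left of~\eqref{eq.step} thus have modulus $\frac12$, while their difference has modulus $1$. They must be equal to $\epsilon_a/(2d_a)$ and $-\epsilon_a/(2d_a)$. This proves (1), and (2) follows from~\eqref{eq.rho}.

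Suppose that $\rho_a=\pm4$, so that $d_{a^-}=\pm d_a$. By (1), the midpoint of $z_a$ and $z_{a^-}$ is one of the points $z_a\pm d_a$, and also one of the points $z_{a^-}\pm d_{a^-}$. By~\eqref{eq.infinity} there are signs $\delta,\delta'$ with $x_a^{\delta}(\infty)=x_{a^-}^{\delta'}(\infty)$. The element $x_a^{-\delta}x_{a^-}^{\delta'}$ lies in $N$ and fixes $\infty$, so it is trivial. Then $z_a=z_{a^-}$, contrary to (1). This proves (3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm.crossing} and of the upper bounds}
\label{sub.proof}

\begin{proof}[Proof of Theorem~\ref{thm.crossing}]
Part (b) follows from Lemmas~\ref{lem.zero} and~\ref{lem.flat}.

For part (a), suppose that a spherical diagram has no short crossing, and apply Lemma~\ref{lem.maximum} to the standard Hermitian norm. All the $v_a$ have the same norm $m$. By Lemma~\ref{lem.zero} there is an arc $a$ with $\lambda_a\neq0$, and so $|\lambda_a|=2$. Equation~\eqref{eq.linear} now expresses a vector of norm $2m$ as a sum of two vectors of norm $m$. The norm is strictly convex, so the two summands are equal. Hence $v_a$ is a multiple of $v_{a^-}$. This gives $\lambda_a=0$, a contradiction.
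\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm.sphere} and~\ref{thm.torus}\textup{(a)}]
If $\PD$ has a short crossing, then $\sys(L)<s_0$ by Lemma~\ref{lem.geodesic}. By Theorem~\ref{thm.crossing} this always happens in the spherical case. If a toroidal diagram has no short crossing, then it has a non-real parameter of modulus $4$, and Lemma~\ref{lem.geodesic} gives $\sys(L)\le s_0$.
\end{proof}

\subsection{The group of the square weave}
\label{sub.weave}

For $p\in\BZ[i]$ put
\[
e_p=\begin{cases}1&\text{if }p\in\Lambda_0,\\ i&\text{otherwise,}\end{cases}
\qquad\qquad y_p=Y(2p,e_p),
\]
and let $N_0$ be the group generated by the $y_p$. For $q\in\Lambda_0$ let $\tau_q$ be the translation $w\mapsto w+2q$. For a subgroup $\Lambda\subset\Lambda_0$ of finite index, let $\Gamma_\Lambda$ be the group generated by $N_0$ and the $\tau_q$ with $q\in\Lambda$.

The hyperbolic structure of the square weave is described by ideal octahedra in~\cite{CKP1}. We need it in the following form.

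\begin{lemma}
\label{lem.weave}
The complement of $W_\Lambda$ is isometric to $\BH^3/\Gamma_\Lambda$. The Wirtinger generators are the $y_p$, up to inversion, and the upper peripheral subgroup is $\{\tau_q: q\in\Lambda\}$.
\end{lemma}

\begin{proof}
It suffices to treat $\Lambda=\Lambda_0$ and then pass to covers. Index each arc by the point $p\in\BZ[i]$ at which it is the overarc. The two underarcs at $p$ are then $p\pm e_p$. In the coordinates of Section~\ref{sub.cusp}, the element $q\in\Lambda_0$ acts as a translation $w\mapsto w+T(q)$, where $T$ is additive and injective.

The quarter-turn $\sigma(p)=ip+1$ preserves the weave together with its crossing information. It induces an orientation-preserving homeomorphism of the complement of $W_{\Lambda_0}$. On the fundamental group, this homeomorphism takes $x_p$ to $x_{\sigma(p)}^{\pm1}$ and $q$ to $iq$. By Mostow--Prasad rigidity, this automorphism is conjugation by a M\"obius transformation. That transformation fixes $\infty$, so it has the form $w\mapsto\alpha w+\beta$, and
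\[
T(iq)=\alpha T(q),\qquad z_{\sigma(p)}=\alpha z_p+\beta .
\]
The first equation gives $\alpha=\pm i$. After complex conjugation if necessary, $\alpha=i$, and then $T$ is $\BZ[i]$-linear. After conjugating by a similarity, $T(q)=2q$ and $z_0=0$.

Now $\sigma(0)=1$ and $\sigma(1)=1+i$. So $z_1=\beta$ and $(1+i)\beta=z_{1+i}=2(1+i)$, whence $z_1=2$. By periodicity, $z_p=2p$ for all $p$. In particular no parameter vanishes, and~\eqref{eq.step} gives $d_p=\pm e_p$. Thus $x_p=y_p^{\pm1}$, and the lemma follows from~\eqref{eq.semidirect}.
\end{proof}

\begin{proposition}
\label{prop.sharp}
There is a finite set $E\subset\Lambda_0\setminus2\BZ[i]$ such that $\sys(W_\Lambda)=s_0$ if and only if $\Lambda\cap E=\emptyset$.
\end{proposition}

\begin{proof}
Let $\pi\colon\Gamma_{\Lambda_0}\to\Lambda_0$ be the projection with kernel $N_0$. Let $E$ be the image under $\pi$ of the set of loxodromic elements of length less than $s_0$. Since $\Gamma_{\Lambda_0}$ has finite covolume, these elements fall into finitely many conjugacy classes, so $E$ is finite. We have $\Gamma_\Lambda=\pi^{-1}(\Lambda)$. Hence $\sys(W_\Lambda)\ge s_0$ exactly when $\Lambda\cap E=\emptyset$, and in that case equality holds by Theorem~\ref{thm.torus}(a).

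It remains to show that $E$ misses $2\BZ[i]$. Put $u_p=(2p,1)$, so that $y_p^{\pm1}=I\pm e_p^{-1}Q_{u_p}$. Let $g$ be a product of such matrices. Its entries lie in $\BZ[i]$. Expand the product and apply~\eqref{eq.cyclic} to each term. A term with one factor $Q$ has trace zero. A term with two or more such factors has trace in $4\BZ[i]$, because $[u_p,u_{p'}]=2(p-p')$. Therefore $\tr g\in2+4\BZ[i]$. If $c$ is the lower left entry of $g$ and $q\in2\BZ[i]$, then
\[
\tr(g\tau_q)=\tr g+2qc\in2+4\BZ[i].
\]

So a loxodromic element of $\Gamma_{2\BZ[i]}$ has a lift of trace $2+4k$, where $k\in\BZ[i]\setminus\{0,-1\}$. The Gaussian integers $k$ and $k+1$ are non-zero and are not both units. By~\eqref{eq.length}, the length $\ell$ of the element satisfies
\[
\cosh(\ell/2)=|k|+|k+1|\ge1+\sqrt2 .
\]
Thus $\ell\ge s_0$, as required.
\end{proof}

\subsection{Recovering an extremal link}
\label{sub.extremal}

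Theorem~\ref{thm.torus}(b) follows from Proposition~\ref{prop.sharp} together with the next statement.

\begin{proposition}
\label{prop.rigid}
Let $L$ be a hyperbolic alternating link in $T^2\times\BR$ with $\sys(L)=s_0$. Then a homeomorphism of thickened tori carries $L$ to one of the links $W_\Lambda$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.geodesic} the diagram has no short crossing, so Lemma~\ref{lem.flat} applies. By Lemma~\ref{lem.geodesic} again, every non-zero parameter is $\pm4i$.

Say that an arc $a$ of $\widetilde\PD$ has \emph{type} $p\in\BZ[i]$ if $x_a=y_p^{\pm1}$, that is, if $z_a=2p$ and $d_a=\pm e_p$. After conjugating $\Gamma$ by a Euclidean motion, some arc has type $0$.

\smallskip
\noindent\textbf{Every arc has a type.}
We claim that if one of $a,a^-,a^+$ has a type, then all three do. For $\rho_a=0$ this follows from Lemma~\ref{lem.zero}. Let $\rho_a=\pm4i$. By Lemma~\ref{lem.flat}, $d_{a^-}=d_{a^+}=\pm id_a$, and the points $z_{a^\pm}$ are $z_a\pm2d_a$ in some order. Recall that $e_p$ alternates between $1$ and $i$ at adjacent lattice points. So if $a$ has type $p$, then $a^-$ and $a^+$ have types $p-e_p$ and $p+e_p$ in some order. Conversely, if $a^-$ or $a^+$ has type $p$, then $a$ has type $p+ie_p$ or $p-ie_p$. This proves the claim, and by Lemma~\ref{lem.transitive} every arc has a type.

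\smallskip
\noindent\textbf{Every type occurs.}
Suppose that the set $A_p$ of arcs of type $p$ is non-empty. It is finite, since non-trivial elements of $\Lambda$ move the point $2p$ and there are finitely many $\Lambda$-orbits of arcs. If $\rho_a=0$ for all $a\in A_p$, then $A_p$ is mapped into itself by $a\mapsto a^\pm$. This contradicts Lemma~\ref{lem.transitive}, because $\widetilde\PD$ has infinitely many arcs. So some $a\in A_p$ has $\rho_a\ne0$, and the types $p\pm e_p$ both occur. Starting from $0$, the moves $p\mapsto p\pm e_p$ reach every point of $\BZ[i]$.

\smallskip
It follows that $N=N_0$. If $a$ has type $0$ and $\tau\in\Lambda$, then $\tau a$ has some type $q$, and $d_{\tau a}=d_a=\pm1$. Hence $q\in\Lambda_0$ and $\tau=\tau_q$. This identifies $\Lambda$ with a subgroup of $\Lambda_0$ of rank two, and $\Gamma=\Gamma_\Lambda$ by~\eqref{eq.semidirect}.

By Lemma~\ref{lem.weave}, the complements of $L$ and $W_\Lambda$ are isometric. For both links the meridians are the conjugates of the elements $y_p^{\pm1}$. The isometry therefore matches the cusps of the link components and preserves their meridional slopes. Filling these cusps along their meridians gives the required homeomorphism.
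\end{proof}

\begin{remark}
\label{rem.knots}
Every $W_\Lambda$ has both horizontal and vertical components. So a hyperbolic alternating \emph{knot} in $T^2\times\BR$ has systole strictly less than $s_0$.
\end{remark}

\begin{thebibliography}{ACFGK}

\bibitem[Ad]{Ad}
C.~Adams, \emph{Hyperbolic knots}, in: Handbook of Knot Theory, Elsevier, 2005, arXiv:math/0309466.

\bibitem[ACFGK]{ACFGK}
C.~Adams, A.~Colestock, J.~Fowler, W.~Gillam and E.~Katerman, \emph{Cusp size bounds from singular surfaces in hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. \textbf{358} (2006), 727--741.

\bibitem[AR]{AR}
C.~Adams and A.~W. Reid, \emph{Systoles of hyperbolic 3-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{128} (2000), 103--110.

\bibitem[BGW]{BGW}
S.~Boyer, C.~McA. Gordon and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013), 1213--1245.

\bibitem[BK]{BK}
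S.~D. Burton and E.~Kalfagianni, \emph{Geometric estimates from spanning surfaces}, Bull. Lond. Math. Soc. \textbf{49} (2017), 694--708.

\bibitem[CKP1]{CKP1}
A.~Champanerkar, I.~Kofman and J.~S. Purcell, \emph{Geometrically and diagrammatically maximal knots}, J. Lond. Math. Soc. \textbf{94} (2016), 883--908.

\bibitem[CKP2]{CKP2}
A.~Champanerkar, I.~Kofman and J.~S. Purcell, \emph{Geometry of biperiodic alternating links}, J. Lond. Math. Soc. \textbf{99} (2019), 807--830.

\bibitem[Ge]{Ge}
M.~Gendulphe, \emph{Systole et rayon interne des vari\'et\'es hyperboliques non compactes}, Geom. Topol. \textbf{19} (2015), 2039--2080.

\bibitem[Gr]{Gr}
J.~E. Greene, \emph{Alternating links and left-orderability}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2707--2709.

\bibitem[IK]{IK}
A.~Inoue and Y.~Kabaya, \emph{Quandle homology and complex volume}, Geom. Dedicata \textbf{171} (2014), 265--292.

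\bibitem[LL]{LL}
G.~S. Lakeland and C.~J. Leininger, \emph{Systoles and Dehn surgery for hyperbolic 3-manifolds}, Algebr. Geom. Topol. \textbf{14} (2014), 1441--1460.

\bibitem[Sa]{Sa}
S.~Sabourau, \emph{Systole, inradius and rigidity of cusped hyperbolic 3-manifolds}, preprint, 2026, arXiv:2606.06777.

\bibitem[Sc]{Sc}
P.~Schmutz, \emph{Congruence subgroups and maximal Riemann surfaces}, J. Geom. Anal. \textbf{4} (1994), 207--218.

\bibitem[TT]{TT}
M.~Thistlethwaite and A.~Tsvietkova, \emph{An alternative approach to hyperbolic structures on link complements}, Algebr. Geom. Topol. \textbf{14} (2014), 1307--1337.

\end{thebibliography}

\end{document}
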